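# Steiner systems in random hypergraphs by random colouring

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simkin proved that the random $k$-uniform hypergraph with edge probability $n^{-\varepsilon}$ contains an $(n,k,k-1)$-Steiner system with probability $1-n^{-\omega(1)}$, whenever such a system exists. We give a short proof with no template, absorbers or nibble. Apart from two standard concentration inequalities, it quotes only the theorem of Keevash that Simkin's proof also quotes. The same argument covers all $(n,k,r)$-Steiner systems.

## 1. Introduction

An *$(n,k,r)$-Steiner system* is a family of $k$-subsets of $[n]$, called *blocks*, such that every $r$-subset of $[n]$ lies in exactly one block. Let $\mathcal H(p)$ be the random $k$-graph on $[n]$ that contains each $k$-set independently with probability $p$.

**Theorem 1.** *For all integers $k>r\ge1$ there are $\varepsilon>0$ and $n_0$ with the following property. If $n\ge n_0$, an $(n,k,r)$-Steiner system exists, and $p\ge n^{-\varepsilon}$, then $\mathcal H(p)$ contains an $(n,k,r)$-Steiner system with probability at least $1-\exp(-n^{\varepsilon})$.*

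The case $r=k-1$ gives the main theorem of Simkin [16] for every $k\ge2$, including its bound $n^{-\omega(1)}$ on the failure probability.

**Previous work.** Simkin's proof uses Keevash's decomposition theorem for typical hypergraphs (Theorem 2 below) as a black box. That theorem gives no control over which blocks are used. To gain this control, Simkin uses an algebraic template over $\mathbb F_{2^m}$, absorbers built from cross-polytopes, a nibble that tracks two kinds of pseudorandomness, and a random greedy absorption process. A further modification is needed for $k\ge5$.

Delcourt, Kelly and Postle [2] obtained an explicit exponent for $r=2$, and remarked that their methods give $p=n^{-\varepsilon}$ for all $k>r$. That route uses refined omni-absorbers, spread boosters, a nibble with reserves, and the Park–Pham theorem. There are also more general decomposition theorems that allow the admissible blocks to be restricted [4, 10]. We use none of these results on designs.

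The order of the threshold is known for $r=1$, by Johansson, Kahn and Vu [6]. It is also known for $(k,r)=(3,2)$, by Jain and Pham [5] and independently Keevash [11], following [15, 7].

**What is new.** Our contribution is the proof: a short, elementary deduction of Theorem 1 from Theorem 2. We do not try to improve $\varepsilon$. Instead of building a Steiner system from scratch, we start with an arbitrary one and improve it in three steps.

1. Regard the system as a partition of the $r$-sets into small pieces, one for each block. Recut these pieces, preserving the divisibility conditions, so that a constant fraction of the unwanted blocks are cut apart (Section 5).
2. Colour the pieces at random and decompose each colour class by Theorem 2. A $k$-set whose $r$-subsets lie in several pieces is unlikely to be monochromatic. Hence the new blocks are "spread", however Theorem 2 chooses them, and so they can be found in a sparse random hypergraph (Sections 3 and 4).
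3. Repeat until no unwanted block remains (Section 6).

The idea of obtaining spreadness by splitting into sparse random parts and decomposing each part arbitrarily was used for 1-factorisations by Kang, Kelly, Kühn, Methuku and Osthus [7]. The quasirandomness of a random set of blocks of a Steiner triple system was used by Kwan [12]. The passage from spreadness to random sets is due to Frankston, Kahn, Narayanan and Park [3], building on [1]. We prove the weak form that we need.

## 2. Notation and quoted results

Fix $k>r$ and let $n$ be large. A *design* means an $(n,k,r)$-Steiner system. Implicit constants and $o(1)$ terms depend only on the fixed constants, and never on the design, partition or family under consideration. We write $g+x$ for $g\cup\{x\}$ when $x\notin g$, and $g-x$ for $g\setminus\{x\}$.

An *$r$-graph* is a set of $r$-subsets of $[n]$. For a $k$-set $K$, the *clique* $\partial K$ is the set of $r$-subsets of $K$. Thus a design is the same as a partition of $\binom{[n]}r$ into cliques.

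An $r$-graph $G$ is *divisible* if, for every $0\le i\le r$ and every $i$-set $I$, the number of edges of $G$ containing $I$ is a multiple of $\binom{k-i}{r-i}$. Cliques are divisible. So are disjoint unions of divisible $r$-graphs, and so is $G\setminus G'$ when $G'\subseteq G$ are both divisible.

Put $d(G)=|G|/\binom nr$. For an $(r-1)$-set $g$, put $G(g)=\{x\notin g:g+x\in G\}$. We call $G$ *$(c,h)$-typical* if
$$|G(g_1)\cap\dots\cap G(g_s)|=(1\pm sc)\,d(G)^s n$$
for all $1\le s\le h$ and all distinct $(r-1)$-sets $g_1,\dots,g_s$.

**Theorem 2** (Keevash [8, Theorem 1.4]; see also [9]). *There are $c_0,\alpha>0$ and positive integers $h,n_1$, depending only on $k$ and $r$, such that the following holds for $n>n_1$. Every divisible $(c,h)$-typical $r$-graph $G$ on $[n]$ with $d(G)>n^{-\alpha}$ and $c<c_0d(G)^{h^2}$ can be partitioned into cliques.*

We also use two standard inequalities (see [13]).

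- *Chernoff's bounds.* If $Y$ is binomial with mean $\mu$, then $\mathbb P(Y\le 2\mu/3)\le\exp(-\mu/18)$, and $\mathbb P(Y\ge2u)\le\exp(-u/3)$ for all $u\ge\mu$.
- *Bounded differences.* If $Y$ is a function of $N$ independent variables, and changing one variable changes $Y$ by at most $b$, then $\mathbb P(|Y-\mathbb EY|\ge t)\le2\exp(-2t^2/(Nb^2))$.

## 3. Spread sets

A random set $A$ is *$\sigma$-spread* if $\mathbb P(T\subseteq A)\le\sigma^{|T|}$ for every fixed set $T$. A family of sets is *increasing* if it is closed under taking supersets. The next proof uses the minimal fragments of Park and Pham [14], arranged as an induction in the spirit of Tran and Vu [17].

**Lemma 3.** *Let $\mathcal F$ be an increasing family of subsets of a finite set $\Omega$. Let $A\subseteq\Omega$ be $\sigma$-spread, with $|A|<2^j$ always. Let $W_1,\dots,W_j$ be independent random sets, each containing every element of $\Omega$ independently with probability $\rho>0$. Then*
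$$\mathbb P(W_1\cup\dots\cup W_j\in\mathcal F)\ \ge\ \mathbb P(A\in\mathcal F)-4j\sigma/\rho .$$

*Proof.* We use induction on $j$. For $j=0$, both $A$ and the union are empty. Let $j\ge1$. We may assume $4\sigma\le\rho$, since otherwise the right side is negative. We may also discard from $\mathcal F$ every set that contains no member of $\mathcal F$ of size less than $2^j$. This keeps $\mathcal F$ increasing and does not change $\mathbb P(A\in\mathcal F)$. For each $Z\in\mathcal F$, fix $Z^*\subseteq Z$ with $Z^*\in\mathcal F$ and $|Z^*|<2^j$.

Take $W=W_j$ independent of $A$. If $A\in\mathcal F$, let $A'$ be a minimal subset of $A$ with $W\cup A'\in\mathcal F$. Otherwise let $A'=\emptyset$.

In the first case put $Z=W\cup A'$. Minimality gives $A'\cap W=\emptyset$, so $W=Z\setminus A'$. It also gives $A'\subseteq Z^*$, because $W\cup(A'\cap Z^*)\supseteq Z^*$. For fixed sets $T\subseteq Z$ we have $\mathbb P(W=Z\setminus T)\le\rho^{-|T|}\,\mathbb P(W=Z)$. Hence, with $\ell=2^{j-1}$,
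$$
\begin{aligned}
\mathbb P(|A'|\ge\ell)
&\le\sum_{Z\in\mathcal F}\ \sum_{T\subseteq Z^*,\ |T|\ge\ell}\mathbb P(W=Z\setminus T)\,\mathbb P(T\subseteq A)\\
&\le\sum_{Z\in\mathcal F}\mathbb P(W=Z)\,2^{2\ell}(\sigma/\rho)^{\ell}\ \le\ 4\sigma/\rho .
\end{aligned}
$$

Replace $A'$ by $\emptyset$ whenever $|A'|\ge\ell$. Then $|A'|<2^{j-1}$ always, and
$$\mathbb P(W\cup A'\in\mathcal F)\ge\mathbb P(A\in\mathcal F)-4\sigma/\rho.$$
Conditionally on $W$, the set $A'\subseteq A$ is $\sigma$-spread. Apply the induction hypothesis to $A'$ and the family $\{Y:W\cup Y\in\mathcal F\}$, and average over $W$. ∎

Fix $\beta>0$ and take $\Omega=\binom{[n]}k$, $j=\lceil k\log_2n\rceil$ and $\rho=n^{-\beta}/j$. The union of the $W_i$ is then a random $k$-graph with edge probability at most $n^{-\beta}$. So, for every increasing $\mathcal F$,
$$A\text{ is }n^{-2\beta}\text{-spread}\quad\Longrightarrow\quad\mathbb P\big(\mathcal H(n^{-\beta})\in\mathcal F\big)\ge\mathbb P(A\in\mathcal F)-o(1).\tag{1}$$

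## 4. Colouring a partition

In this section and the next, $r\ge2$. Call a partition of $\binom{[n]}r$ into *pieces* **$C$-fine** if:

- **(F1)** every piece is divisible and consists of at most $C$ $r$-sets;
- **(F2)** for any distinct $(r-1)$-sets $g,g'$, there are at most $C\sqrt n$ points $x\notin g\cup g'$ such that $g+x$ and $g'+x$ lie in the same piece.

A $k$-set $K$ is *split* if $\partial K$ meets at least two pieces, and *unsplit* otherwise.

**Lemma 4.** *For every $C\ge1$ there is $\beta\in(0,1/2)$ such that the following holds for every $C$-fine partition. With probability $1-o(1)$, there is a design all of whose split blocks belong to $\mathcal H(n^{-\beta})$.*

*Proof.* With $\alpha$ and $h$ from Theorem 2, put
$$\gamma=\min\Big\{\frac\alpha2,\frac1{7h^2}\Big\},\qquad m=\lceil n^\gamma\rceil,\qquad\beta=\frac{\gamma}{4C}.$$
Give each piece one of $m$ colours, uniformly and independently. A *colour class* is the union of the pieces of one colour. It is divisible by (F1).

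*The colour classes are typical.* Fix a colour, with class $G$, and distinct $(r-1)$-sets $g_1,\dots,g_s$ with $1\le s\le h$. Let $Y=|G(g_1)\cap\dots\cap G(g_s)|$. By (F2), for all but $O(\sqrt n)$ points $x$, the sets $g_i+x$ lie in $s$ different pieces. Hence $\mathbb EY=m^{-s}n+O(\sqrt n)$.

The variable $Y$ depends on the colours of at most $hn$ pieces. Each piece covers at most $rC$ points, so recolouring it changes $Y$ by at most $rC$. Therefore $\mathbb P(|Y-\mathbb EY|\ge n^{2/3})\le\exp(-\Omega(n^{1/3}))$. By a union bound, with probability $1-o(1)$ we have
$$Y=m^{-s}n\pm2n^{2/3}\quad\text{for all colours and all }g_1,\dots,g_s.\tag{2}$$

Suppose (2) holds. The average of $|G(g)|$ over all $g$ is $(n-r+1)d(G)$, so $d(G)=1/m+O(n^{-1/3})=(1+o(1))n^{-\gamma}$. It follows that $Y=d(G)^sn+O(n^{2/3})$. Thus $G$ is $(c,h)$-typical with $c=O(n^{h\gamma-1/3})$. Since $\gamma(h+h^2)\le2/7<1/3$, we have $c=o(d(G)^{h^2})$. Also $d(G)>n^{-\alpha}$.

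Theorem 2 now partitions every colour class into cliques, and together these cliques form a design. Let $A$ be the set of split blocks of this design. If (2) fails, let $A=\emptyset$.

*The set $A$ is spread.* Let $T$ be a family of $k$-sets with $\mathbb P(T\subseteq A)>0$. Then the members of $T$ are split and their cliques are disjoint. For each $K\in T$, fix a pair of distinct pieces that meet $\partial K$. By (F1), each piece occurs in the pairs of at most $C$ members of $T$. So we can greedily select at least $|T|/(2C)$ mutually disjoint pairs.

If $T\subseteq A$, the two pieces in each selected pair have the same colour. These events are independent, so
$$\mathbb P(T\subseteq A)\le m^{-|T|/(2C)}\le n^{-2\beta|T|}.$$

Finally, let $\mathcal F$ be the increasing family of $k$-graphs that contain all split blocks of some design. Then $\mathbb P(A\in\mathcal F)=1-o(1)$, and (1) completes the proof. ∎

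## 5. Cutting blocks apart

The cliques of a design $S$ form a fine partition. Lemma 4 says nothing useful about this partition, because no block of $S$ is split. We therefore recut it.

For a $k$-set $e$, let $S(e)$ be the set of blocks of $S$ that contain an $r$-subset of $e$, so that $|S(e)|\le\binom kr$. Put
$$P(e)=\Big(\bigcup_{Q\in S(e)}\partial Q\Big)\setminus\partial e .$$
The cliques of the blocks in $S(e)$ can be replaced by the two divisible pieces $\partial e$ and $P(e)$. For example, in a Steiner triple system, a non-block $e=xyz$ has $S(e)=\{xya,\,yzb,\,zxc\}$. These three triangles are recut into the triangle $xyz$ and the hexagon $xaybzc$. The hexagon contains no triangle, and part (a) below generalises this observation.

A *neighbour* of a block $Q\in S$ is a $k$-set $e=Q-v+w$ with $v\in Q$ and $w\notin Q$. Let $\mathcal N$ be the set of all neighbours of blocks of $S$. When $r=k-1$, this is simply the set of non-blocks.

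**Lemma 5.**

- **(a)** *For every $e\in\mathcal N$, the $r$-graph $P(e)$ contains no clique.*
- **(b)** *Each block $Q_1$ belongs to $S(e)$ for $O(n)$ sets $e\in\mathcal N$.*
- **(c)** *Any two distinct blocks $Q_1,Q_2$ both belong to $S(e)$ for $O(1)$ sets $e\in\mathcal N$.*

*Proof.* Write $e=Q-v+w$. Every $r$-subset of $e$ that avoids $w$ lies in $Q$. Hence $Q\in S(e)$, and **every other block of $S(e)$ contains $w$**.

(a) Suppose $\partial K\subseteq P(e)$. Then $|K\cap e|<r$. Any two $k$-subsets of $Q+w$ share at least $k-1\ge r$ points, so $K$ has a point $u\notin Q+w$. Choose an $(r-1)$-set $g$ with $u\in g\subseteq K-w$.

For each $x\in K\setminus g$, the set $g+x$ lies in a block of $S(e)$. This block contains $u$, so it is not $Q$, and so it contains $w$. It is therefore the unique block containing $g+w$, whatever $x$ is. Hence $K$ equals this block. Then $K\in S(e)$, contradicting $|K\cap e|<r$.

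(b) If $Q=Q_1$, there are at most $kn$ choices for $(v,w)$. Otherwise $w\in Q_1$, and $Q$ contains an $(r-1)$-subset of $Q_1$. Each $(r-1)$-set lies in at most $n$ blocks. So there are $O(n)$ choices for $Q$, and then $O(1)$ for $(v,w)$.

(c) The set $e$ contains an $r$-subset of each of $Q_1$ and $Q_2$. These two $r$-sets are different, so $|e\cap(Q_1\cup Q_2)|\ge r+1$. Thus $Q$ contains an $r$-subset of $Q_1\cup Q_2$, which leaves $O(1)$ choices for $Q$ and $v$. Also $w\in Q_1\cup Q_2$, since at least one of these two blocks is not $Q$. ∎

**Lemma 6.** *There are constants $C\ge1$ and $\eta\in(0,1)$ such that the following holds. Let $S$ be a design, let $\emptyset\ne B\subseteq S$, and let $R\sim\mathcal H(n^{-1/2})$. With probability $1-o(1)$, there are a $C$-fine partition and a set $B'\subseteq B$ with $|B'|\ge\eta|B|$ such that every unsplit $k$-set belongs to $R\cup(S\setminus B')$.*

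*Proof.* Let $E$ be the set of neighbours of blocks of $B$. Each block has $k(n-k)$ neighbours. Each $k$-set is a neighbour of at most $k$ blocks, since each of its $(k-1)$-subsets lies in at most one block. Hence $|E|\ge(n-k)|B|$.

We define two kinds of subsets of $E$.

- For $e\in E$, let $E(e)$ consist of those $e'\in E$ with $S(e')\cap S(e)\ne\emptyset$.
- For distinct $(r-1)$-sets $g,g'$, let $E(g,g')$ consist of those $e\in E$ such that, for some $x\notin g\cup g'$, the sets $g+x$ and $g'+x$ lie in two different blocks of $S(e)$.

All these sets have size $O(n)$. For $E(e)$ this follows from Lemma 5(b). For $E(g,g')$, each $x$ determines the two blocks, and Lemma 5(c) applies. By Chernoff's bounds and a union bound, with probability $1-o(1)$ we have, for all $e,g,g'$,
$$|R\cap E|\ge\tfrac12\sqrt n\,|B|,\qquad|R\cap E(e)|=O(\sqrt n),\qquad|R\cap E(g,g')|=O(\sqrt n).\tag{3}$$

Assume (3). Let $M\subseteq R\cap E$ be maximal subject to the sets $S(e)$, $e\in M$, being pairwise disjoint. By maximality, the sets $E(e)$ with $e\in M$ cover $R\cap E$. So (3) gives $|M|\ge\eta|B|$ for a constant $\eta\in(0,1)$. Put $S'=\bigcup_{e\in M}S(e)$ and $B'=B\cap S'$. Each $S(e)$ with $e\in M$ contains a block of $B$, so $|B'|\ge|M|\ge\eta|B|$.

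Partition $\binom{[n]}r$ into the pieces
$$\partial e\ \text{ and }\ P(e)\quad(e\in M),\qquad\qquad\partial Q\quad(Q\in S\setminus S').$$
By Lemma 5(a), every unsplit $k$-set belongs to $M\cup(S\setminus S')$, which is contained in $R\cup(S\setminus B')$. The pieces are divisible and have size at most $\binom kr^2$, which gives (F1).

For (F2), suppose that $g+x$ and $g'+x$ lie in the same piece. If they lie in the same block of $S$, that block is determined by $g\cup g'$, since $|g\cup g'|\ge r$. This leaves at most $k$ choices for $x$. Otherwise they lie in two different blocks of $S(e)$ for some $e\in M\cap E(g,g')$. By (3) there are $O(\sqrt n)$ choices for $e$, and $x$ is one of the $O(1)$ points covered by $S(e)$. So the partition is $C$-fine for a suitable constant $C$. ∎

## 6. Proof of Theorem 1

By assumption a design exists. For a $k$-graph $X$, define its *defect*
$$D(X)=\min\{|S\setminus X|:S\text{ is a design}\}\le n^r .$$
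Adding edges to $X$ cannot increase $D(X)$, and $X$ contains a design exactly when $D(X)=0$.

**Claim.** *There are constants $\beta,\eta\in(0,1)$ such that, for every fixed $X$ and for $V\sim\mathcal H(2n^{-\beta})$, we have $D(X\cup V)\le(1-\eta)D(X)$ with probability $1-o(1)$.*

*Proof.* First let $r\ge2$. Take $C$ and $\eta$ from Lemma 6, and then $\beta$ from Lemma 4. We may assume $D(X)>0$. Choose a design $S$ such that $B=S\setminus X$ has size $D(X)$. Since $\beta<1/2$, we can couple $V$ with independent $R\sim\mathcal H(n^{-1/2})$ and $W\sim\mathcal H(n^{-\beta})$ so that $R\cup W\subseteq V$.

Expose $R$ and apply Lemma 6. Then expose $W$ and apply Lemma 4 to the resulting partition. With probability $1-o(1)$ we obtain a design whose split blocks lie in $W$ and whose unsplit blocks lie in $R\cup(S\setminus B')$. All its blocks outside $X\cup V$ lie in $B\setminus B'$, which has size at most $(1-\eta)D(X)$.

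Now let $r=1$, so that $N=n/k$ is an integer. Fix $N$ disjoint $(k-1)$-sets and assign the other $N$ points to them by a uniformly random bijection. This gives a random design $A$. It contains any $t\le N$ given $k$-sets with probability at most
$$\frac{(N-t)!}{N!}\le(N!)^{-t/N}\le(3/N)^t.$$
Hence $A$ is $n^{-1/2}$-spread. With $\beta=1/4$, (1) shows that $V$ itself contains a design with probability $1-o(1)$, so any $\eta$ works. ∎

For large $n$, the Claim and the monotonicity of $D$ give
$$\mathbb E\,D(X\cup V)\le(1-\eta/2)\,D(X)\qquad\text{for every fixed }X.\tag{4}$$

Put $\varepsilon=\beta/3$ and $t=\lfloor n^{2\varepsilon}/2\rfloor$. Since $t\cdot2n^{-\beta}\le n^{-\varepsilon}\le p$, we can couple $H\sim\mathcal H(p)$ so that it contains $t$ independent copies $V_1,\dots,V_t$ of $V$. Apply (4) conditionally to $X=V_1\cup\dots\cup V_{i-1}$ for $i=1,\dots,t$. By Markov's inequality,
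$$\mathbb P(H\text{ contains no design})\le\mathbb E\,D(V_1\cup\dots\cup V_t)\le n^r(1-\eta/2)^t\le\exp(-n^{\varepsilon})$$
for all large $n$. This proves Theorem 1. ∎
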